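\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Optimal strong sparsification of 1-in-3-SAT and $\ell$-in-$k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A strong sparsification algorithm shrinks an instance of a constraint satisfaction problem by merging variables that take the same value in every solution. Bedert, Nakajima, Okrasa, and \v{Z}ivn\'y gave a polynomial-time algorithm that leaves $O(n^{2-\varepsilon})$ clauses of an $n$-variable instance of 1-in-3-SAT, where $\varepsilon\approx0.0028$~[FOCS'25]. They also showed that no algorithm, however slow, achieves an exponent below $1.725\ldots$. We close this gap with a deterministic polynomial-time algorithm that leaves $O(n^{\alpha})$ clauses, where $\alpha=\log 27/\log(27/4)=1.7259\ldots$. The same algorithm achieves the optimal exponent for $\ell$-in-$k$-SAT for all $k\geq3$ and $0<\ell<k$, and more generally whenever a clause prescribes how many of its variables get each colour.
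\end{abstract}

\section{Introduction}

Given a set of triples of Boolean variables, called clauses, the \emph{1-in-3-SAT} problem asks for an assignment that sets exactly one variable of each clause to $1$. Jansen and Pieterse showed that, in polynomial time, one can delete all but $O(n)$ clauses of an $n$-variable instance without changing its solutions~\cite{JP19}. Deletion is of little use in approximate colouring, since a relaxed solution to the remaining clauses may violate the deleted ones. Merging variables does not have this defect. Call two distinct variables \emph{twins} if they take the same value in every solution. A \emph{strong sparsification algorithm} may only merge twins, and its goal is to leave few distinct clauses.

This notion was introduced by Bedert, Nakajima, Okrasa, and \v{Z}ivn\'y~\cite{BNOZ25}, who trace the operation back to Blum's work on graph colouring~\cite{Blu94}. For 1-in-3-SAT it is easy to reach $O(n^2)$ clauses. Using the polynomial Freiman--Ruzsa theorem~\cite{GGMT25}, Bedert et al.\ reached $O(n^{2-\varepsilon})$ clauses in polynomial time, with $\varepsilon\approx0.0028$. This is the best bound that we know of. They also exhibited instances with no twins and $\Omega(n^{1.725\ldots})$ clauses, leaving the right exponent open. Counting the clauses of twin-free instances does not settle the question, because twins are coNP-hard to recognise: two unused variables are twins exactly when the instance is unsatisfiable.

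We show that the lower bound is the truth, and we do so for a family of problems. A \emph{pattern} is a tuple $(r_1,\ldots,r_c)$ of $c\geq2$ positive integers with sum $k\geq3$. Let $R\subseteq[c]^k$ consist of the tuples in which each colour $a\in[c]=\{1,\ldots,c\}$ appears exactly $r_a$ times. An instance is a set of $k$-tuples of variables, again called clauses, and a solution is a colouring of the variables that sends every clause into $R$. The pattern $(\ell,k-\ell)$ gives $\ell$-in-$k$-SAT, and $(1,\ldots,1)$ gives rainbow $k$-colouring of $k$-uniform hypergraphs. Writing $H$ for Shannon entropy, define
\begin{equation}\label{eq:alpha}
\alpha=\sup_Y\frac{k\,H(Y)}{H(Y_1)+\cdots+H(Y_k)},
\end{equation}
where $Y=(Y_1,\ldots,Y_k)$ ranges over the non-constant random elements of $R$. All logarithms are to base 2 unless stated otherwise.

\begin{theorem}\label{thm:main}
For every pattern there is a deterministic polynomial-time algorithm which, given an instance with $n\geq2$ variables, merges twins so that at most $2^kn^{\alpha}$ clauses remain.
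\end{theorem}

The next theorem says that this exponent cannot be improved, and evaluates it in the main cases.

\begin{theorem}\label{thm:exponent}
For every pattern, every $\varepsilon>0$ and all large $n$, some instance with $n$ variables has no twins and at least $n^{\alpha-\varepsilon}$ clauses. We always have $\alpha<k-1.27$, and
\[
\alpha=\begin{cases}
\dfrac{k\log k}{k\log k-(k-1)\log(k-1)}&\text{for 1-in-$k$-SAT,}\\[2ex]
\log\binom{2\ell}{\ell}&\text{for $\ell$-in-$2\ell$-SAT,}\\[1ex]
\log_k(k!)&\text{for rainbow $k$-colouring.}
\end{cases}
\]
In particular, $\alpha=\log27/\log(27/4)=1.7259\ldots$ for 1-in-3-SAT.
\end{theorem}

Our contribution is Theorem~\ref{thm:main}. Theorem~\ref{thm:exponent} combines a construction of the kind used in~\cite{BNOZ25,KT17} with known sharp inequalities.

We start from the idea that H{\aa}stad, Martinsson, Nakajima, and \v{Z}ivn\'y~\cite{HMNZ24} used to find linearly ordered colourings with $O(\log n)$ colours: read each clause as a linear equation and exploit the whole solution space, modulo 2 or over $\Q$. Over $\Q$, they sort the coordinates of a homogeneous solution by magnitude and use the fact that the coordinates in a clause must cancel.

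We apply this to a locally minimal dense set of clauses. There, cancellation forces the homogeneous solutions to be nearly flat, and hence the solution space has dimension $O(\log^{1+\delta}n)$ for some $\delta<1$. This is slightly too large for brute force, and arithmetic modulo 2 makes up the difference. It shows that a suitable guess removes an $\Omega(\log^{-\delta}n)$ fraction of the dimension. We can therefore list \emph{all} solutions of the dense set of clauses, and read off a pair of twins from the list.

\paragraph{Related work.}
The algorithm of~\cite{BNOZ25} also starts from the equations modulo 2. We take from it the ideas of merging variables that agree modulo 2 and of looking at the span of a neighbourhood. The same paper bounds the size of strong sparsifiers for $\ell$-in-$k$-SAT and other problems, irrespective of the time needed to find them. The exponent $1.7259\ldots$ comes from a theorem of Kane and Tao on partitions in set systems~\cite{KT17}, which Ivanisvili extended to more parts~\cite{Iva17}. Lemma~\ref{lem:twins} below is their induction on the dimension, written in terms of entropy.

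Some other ingredients also have precedents. Obtaining expansion from a minimal dense subgraph is a standard device, see e.g.~\cite{KS94}. Arora, Barak, and Steurer~\cite{ABS15} used small-set expansion to bound the dimension of an eigenspace and then searched that space, obtaining subexponential algorithms. Manners~\cite{Man17} used reduction modulo 2 to study the dimension of sets of integer vectors. Cohen and Zakharov~\cite{CZ25} found pieces of logarithmic dimension in sets $A\subseteq\mathbb{F}_2^N$ with $|A+A|\leq|A|^{2-\eta}$. Finally, we keep our search tree narrow by choosing a basis of a space of low-degree polynomials, which is the method of~\cite{JP19}.

\section{Dense hypergraphs}\label{sec:dense}

Fix a pattern; implicit constants may depend on it. Put $p=k/\alpha$, so that
\begin{equation}\label{eq:p}
p\,H(Y)\leq\sum_iH(Y_i)\qquad\text{for every random element $Y$ of $R$.}
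\end{equation}
Subadditivity of entropy gives $p\geq1$. Also $p<1.85$. To see this, take a tuple in $R$ whose first three entries are not all equal, and permute these three uniformly at random. The ratio $\sum_iH(Y_i)/H(Y)$ is then $\log(27/4)/\log3<1.74$ or $\log27/\log6<1.84$.

We work with $k$-partite hypergraphs, viewed as nonempty sets $F\subseteq V_1\times\cdots\times V_k$ of edges $e=(e_1,\ldots,e_k)$. The parts are disjoint, $V$ is their union, and vertices in no edge are always discarded. A solution of $F$ is a map $V\to[c]$ that sends each edge into $R$. Let $M=|F|$ and let $X=(X_1,\ldots,X_k)$ be a uniformly random edge. Put $\mu(v)=\deg(v)/M$. The restriction $\mu_i$ of $\mu$ to $V_i$ is the distribution of $X_i$.

Let $b$ be a positive integer and let $q\in[1,1.9]$ be a multiple of $1/b$. We call $F$ \emph{dense} if
\[
\sum_iH(X_i)<q\log M.
\]
A dense hypergraph has at least two edges. Expanding the entropies shows that $F$ is dense if and only if
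\[
\Psi(F):=\sum_{v\in V}\deg(v)\log\deg(v)-(k-q)M\log M>0.
\]
Multiplying by $b$ and exponentiating turns this into a comparison of two integers with $O(bM\log M)$ bits, so density can be checked exactly.

\begin{lemma}\label{lem:twins}
If $F$ is dense and $q\leq p$, then some part contains two vertices that agree in every solution of $F$.
\end{lemma}

\begin{proof}
Suppose not, and let $s_1,\ldots,s_N$ be all the solutions (possibly $N=0$). Then $X_i$ is determined by $s_1(X_i),\ldots,s_N(X_i)$. Write $W_j=(s_j(X_1),\ldots,s_j(X_k))\in R$. We use the chain rule, apply~\eqref{eq:p} to each conditional distribution, and then drop some of the conditioning:
\begin{align*}
p\log M=p\sum_jH(W_j\mid W_1,\ldots,W_{j-1})
&\leq\sum_i\sum_jH\bigl(s_j(X_i)\mid W_1,\ldots,W_{j-1}\bigr)\\
&\leq\sum_i\sum_jH\bigl(s_j(X_i)\mid s_1(X_i),\ldots,s_{j-1}(X_i)\bigr).
\end{align*}
The last expression equals $\sum_iH(X_i)<q\log M$, a contradiction.
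\end{proof}

It is thus enough to list the solutions of \emph{some} dense subset of the clauses, and we may move to a smaller dense subset whenever we meet one. Our algorithm maintains a dense hypergraph $F$. To \emph{test} a nonempty set $F'\subseteq F$ means the following: if $F'$ is dense and $F'\neq F$, abandon all work and restart with $F'$ in place of $F$. Otherwise $F'$ \emph{passes} the test. Every run begins by testing $F\setminus\{e\}$ for all $e\in F$, and from now on we assume that these sets have passed.

Passing a test is a form of expansion. Let $D$ denote relative entropy.

\begin{lemma}\label{lem:expand}
Suppose that $F'$ passes the test, and let $\mu'_1,\ldots,\mu'_k$ be the marginals of a uniformly random edge $X'$ of $F'$. Then
\[
\sum_iD(\mu'_i\,\|\,\mu_i)\leq q\log\frac{M}{|F'|}+2k.
\]
\end{lemma}

\begin{proof}
If $F'=F$ then the left-hand side is zero, so assume that $F'$ is not dense. For an integer $x\geq1$, the difference $x\log x-(x-1)\log(x-1)$ lies between $\log x$ and $\log x+2$. Hence, for every edge $e\in F$,
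\[
0<\Psi(F)-\Psi(F\setminus\{e\})\leq\sum_i\log\deg(e_i)+2k-(k-q)\log M.
\]
This rearranges to $\sum_i\log(1/\mu(e_i))\leq q\log M+2k$. Therefore
\[
\sum_iD(\mu'_i\,\|\,\mu_i)=\Ex\sum_i\log\frac1{\mu(X'_i)}-\sum_iH(X'_i)\leq q\log M+2k-q\log|F'|.\qedhere
\]
\end{proof}

\section{\texorpdfstring{Dimension bound using $\Q$}{Dimension bound using Q}}\label{sec:Q}

Call $f\colon V\to\Q$ \emph{homogeneous} if $\sum_if(e_i)=0$ for every edge $e$. We use the inner product $\langle f,g\rangle=\sum_v\mu(v)f(v)g(v)$ and its norm. Given $f$ and a vertex $v\in V_i$, define
\[
F(f,v)=\{e\in F:|f(e_i)|\geq|f(v)|\}\qquad\text{and}\qquad t_f(v)=\log\frac{M}{|F(f,v)|}.
\]
We call the sets $F(f,v)$ the \emph{level sets} of $f$. The next lemma says that large values of $f$ are very rare.

\begin{lemma}\label{lem:flat}
There are a rational $\delta\in(0,1)$ and a positive integer $K$, depending only on $k$, with the following property. If $f$ is homogeneous and all its level sets pass the test, then
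\[
f(v)^2\leq K\,\|f\|^2\,(1+t_f(v))^{1+\delta}\qquad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
Choose a rational $\gamma\in(\frac12,1)$ so close to $1$ that $\theta:=(k-1)^{1-\gamma}\,0.95^{\gamma}<1$, and put $\delta=2\gamma-1$. Write $t=t_f$. Let $B$ be the maximum of $|f(u)|/(1+t(u))^\gamma$ over $u\in V$, attained at $v\in V_i$. We must show that $B^2\leq K\|f\|^2$, and we may assume $B>0$. The main step is to bound $t(v)$ by a constant.

Let $X'$ be a uniformly random edge of $F(f,v)$, with marginals $\mu'_j$. The distribution $\mu'_i$ is $\mu_i$ conditioned on an event of probability $2^{-t(v)}$, so $D(\mu'_i\,\|\,\mu_i)=t(v)$. Since $q\leq1.9$, Lemma~\ref{lem:expand} gives
\begin{equation}\label{eq:contract}
\sum_{j\neq i}D(\mu'_j\,\|\,\mu_j)\leq0.9\,t(v)+2k.
\end{equation}

For every $j$ and $z\geq0$ we have $\Pr[t(X_j)\geq z]\leq2^{-z}$. Indeed, if the event is nonempty then it implies $X\in F(f,u)$, where $u$ minimises $|f(u)|$ among the vertices of $V_j$ with $t(u)\geq z$. Consequently
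\[
\Ex\,2^{0.95\,t(X_j)}\leq1+\int_1^\infty y^{-1/0.95}\,dy=20.
\]
The Gibbs variational inequality $\Ex\,g(X'_j)\leq D(\mu'_j\,\|\,\mu_j)+\log\Ex\,2^{g(X_j)}$, with $g=0.95\,t$, now yields $0.95\,\Ex\,t(X'_j)\leq D(\mu'_j\,\|\,\mu_j)+5$. Together with~\eqref{eq:contract}, this gives
\begin{equation}\label{eq:depth}
\sum_{j\neq i}\Ex\bigl(1+t(X'_j)\bigr)\leq k+\frac{0.9\,t(v)+7k}{0.95}\leq0.95\,(t(v)+9k).
\end{equation}

As $f$ is homogeneous, $|f(v)|\leq|f(X'_i)|\leq\sum_{j\neq i}|f(X'_j)|$. Divide by $B$ and take expectations. By the choice of $v$, the concavity of $y\mapsto y^\gamma$, and~\eqref{eq:depth},
\begin{align*}
(1+t(v))^\gamma\leq\sum_{j\neq i}\Ex\Bigl[\bigl(1+t(X'_j)\bigr)^\gamma\Bigr]
&\leq(k-1)^{1-\gamma}\Bigl(\sum_{j\neq i}\Ex\bigl(1+t(X'_j)\bigr)\Bigr)^\gamma\\
&\leq\theta\,(t(v)+9k)^\gamma.
\end{align*}
Hence $t(v)\leq t_0:=9k/(1-\theta^{1/\gamma})$. Finally, $\|f\|^2\geq2^{-t(v)}f(v)^2\geq2^{-t_0}B^2$, so any integer $K\geq2^{t_0}$ will do.
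\end{proof}

Fix an integer $0<\ell<k$. A \emph{system} is a set of linear equations with integer coefficients, in unknowns $s(v)$ for $v\in V$, that includes
\begin{equation}\label{eq:edge}
s(e_1)+\cdots+s(e_k)=\ell\qquad\text{for all }e\in F.
\end{equation}
Consider a system whose set $P$ of rational solutions is nonempty. Let $U=P-P$ and $d=\dim U$. All members of $U$ are homogeneous.

The \emph{class} $[v]$ of a vertex $v$ consists of the vertices $u$ in the same part with $s(u)=s(v)$ for all $s\in P$. For an edge $e$, write $[e]=([e_1],\ldots,[e_k])$. Put
\[
\varphi(v)=\log\frac1{\mu([v])},\qquad h=\sum_{v\in V}\mu(v)\varphi(v)=\sum_iH([X_i]),\qquad L=1+\lceil\log M\rceil.
\]
Note that $1+\varphi(v)\leq L$ and $\sum_v\mu(v)=k$.

For each vertex $v$, let $f_v$ be the unique member of $U$ with $\langle f_v,f\rangle=f(v)$ for all $f\in U$. It can be computed by Gaussian elimination. To \emph{test the system} means to test all level sets of all the functions $f_v$, as well as the sets $\{e'\in F:[e']=[e]\}$ for $e\in F$. These are at most $|V|^2+M$ tests.

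\begin{lemma}\label{lem:dim}
If the system passes its tests, then
\begin{enumerate}
\item $d\leq KL^\delta(k+h)\leq kKL^{1+\delta}$, and
\item $h\leq q\,H([X])+2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two parts use the two kinds of test.
\begin{enumerate}
\item Let $g_1,\ldots,g_d$ be an orthonormal basis of the real span of $U$. Then $f_v=\sum_jg_j(v)g_j$, so $f_v(v)=\|f_v\|^2$ and $\sum_v\mu(v)f_v(v)=d$. The function $f_v$ is constant on $[v]$, so $t_{f_v}(v)\leq\varphi(v)$. Lemma~\ref{lem:flat}, applied to $f_v$ at the vertex $v$, therefore gives
\[
f_v(v)\leq K(1+\varphi(v))^{1+\delta}\leq KL^\delta(1+\varphi(v))\leq KL^{1+\delta}.
\]
Multiply by $\mu(v)$ and sum over $v$.

\item Fix $e\in F$ and let $F'=\{e'\in F:[e']=[e]\}$. Its $i$th marginal $\mu_i'$ is supported on $[e_i]$, so $D(\mu'_i\,\|\,\mu_i)\geq\varphi(e_i)$. By Lemma~\ref{lem:expand},
\[
\sum_i\varphi(e_i)\leq q\log\frac1{\Pr\bigl[[X]=[e]\bigr]}+2k.
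\]
Now average over $e\in F$.\qedhere
\end{enumerate}
\end{proof}

\section{Algorithm using arithmetic modulo 2}\label{sec:algo}

By Lemma~\ref{lem:dim}, a system of large dimension has many classes. We also need a converse, namely that fixing many classes reduces the dimension substantially. Over $\Q$ alone this fails, since a line contains arbitrarily many points. We obtain it by keeping the classes distinct modulo 2.

Call a system \emph{reduced} if it has an integer solution, and any two vertices that have equal parity in every integer solution are equal in every rational solution. We can reduce a system in polynomial time as follows. Compute an integer solution $s_0$ and a basis of the lattice $U\cap\mathbb{Z}^V$, or find that there is no integer solution; this takes polynomial time~\cite{KB79}. In the latter case, discard the system. Two vertices $u,v$ have equal parity in every integer solution exactly when they have equal parity in $s_0$ and in each basis vector. If some such pair is not equal throughout $P$, add the equation $s(u)=s(v)$ and repeat. Each added equation lowers the dimension or makes the system inconsistent, and none of them removes a $0/1$ solution.

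A \emph{move} is a triple $(e,I,a)$, where $e\in F$, $a\in\{0,1\}$, and $I\subseteq[k]$ has size $\ell$ if $a=1$ and size $k-\ell$ if $a=0$. A $0/1$ solution $s$ of the system \emph{agrees} with the move if $s(e_i)=a$ for all $i\in I$. The \emph{link} of the move is the set of edges $e'$ with $[e'_i]=[e_i]$ for all $i\in I$. If $s$ agrees with the move, then~\eqref{eq:edge} forces
\begin{equation}\label{eq:move}
s(e'_i)=a\quad(i\in I),\qquad s(e'_i)=1-a\quad(i\notin I)\qquad\text{for all $e'$ in the link.}
\end{equation}
The \emph{rank} of the move is the rank of the restriction map $U\to\Q^W$, where $W$ is the set of vertices of the link. The equations~\eqref{eq:move} fix all of $W$. Adding them therefore lowers $d$ by the rank of the move, or makes the system inconsistent.

Put $T=\lceil76kKL^\delta\rceil$.

\begin{lemma}\label{lem:move}
Suppose that a reduced system passes its tests and has $d\geq5T$. Then each of its $0/1$ solutions agrees with a move of rank at least $d/T$.
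\end{lemma}

\begin{proof}
We first claim that $[e']$ takes at most $2^{k(\rho+1)}$ values on the link of a move of rank $\rho$. The restriction of $U\cap\mathbb{Z}^V$ to $W$ is a lattice of rank $\rho$, so it has a basis $z_1,\ldots,z_\rho$. On $W$, every integer solution is $s_0$ plus an integer combination of the $z_j$. Label each $v\in W$ by the parities of $s_0(v),z_1(v),\ldots,z_\rho(v)$. Vertices with equal labels have equal parity in every integer solution. As the system is reduced, such vertices lie in one class if they lie in one part. So $W$ meets at most $2^{\rho+1}$ classes in each part, and the claim follows.

Now let $s$ be a $0/1$ solution, and let $\rho$ be the largest rank of a move that it agrees with. By the definition of $h$, we can choose $a\in\{0,1\}$ such that
\[
\sum_{v:\,s(v)=a}\mu(v)\varphi(v)\leq\frac h2.
\]
For an edge $e$, let $I(e)=\{i:s(e_i)=a\}$ and $Z(e)=\bigl(I(e),([e_i])_{i\in I(e)}\bigr)$. Give each pair $\bigl(I,(\tau_i)_{i\in I}\bigr)$, where $I\subseteq[k]$ and $\tau_i$ is a class in $V_i$, the weight $2^{-k}\prod_{i\in I}\mu(\tau_i)$. These weights sum to $1$. Since entropy is at most cross-entropy,
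\[
H(Z(X))\leq k+\Ex\sum_{i\in I(X)}\varphi(X_i)\leq k+\frac h2.
\]
If $Z(X)=Z(e)$, then $X$ lies in the link of $(e,I(e),a)$, and $s$ agrees with this move. By the claim, $H([X]\mid Z(X))\leq k(\rho+1)$. Using the second part of Lemma~\ref{lem:dim} and $1\leq q\leq1.9$, we get
\[
\frac h{1.9}-2k\leq H([X])\leq k+\frac h2+k(\rho+1),
\]
that is, $h\leq38k(\rho+4)$. The first part of Lemma~\ref{lem:dim} then gives $d\leq38kKL^\delta(\rho+5)\leq T(\rho+5)/2$. Hence $\rho\geq2d/T-5\geq d/T$.
\end{proof}

We can now give the subroutine on which the main algorithm rests.

\begin{lemma}\label{lem:list}
There is a deterministic algorithm which, given $q$ and a dense hypergraph $F_0$, outputs a dense $F\subseteq F_0$ together with all solutions of $F$. Its running time is polynomial in $|F_0|$ and $b$.
\end{lemma}

\begin{proof}
Start with $F=F_0$. Every restart shrinks $F$, so there are at most $|F_0|$ runs, and it suffices to describe one. After testing the sets $F\setminus\{e\}$, we list the $0/1$ solutions of~\eqref{eq:edge} by applying the following recursive procedure to that system.
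\begin{enumerate}
\item Reduce the current system, and return if it is discarded. Otherwise test it.
\item If $d<5T$, parametrise $P$ by $d$ free coordinates and try all $2^d$ Boolean values for them. Output the resulting points that lie in $\{0,1\}^V$, and return.
\item Otherwise, select at most $(d+1)^k$ moves of rank at least $d/T$ such that every $0/1$ solution agrees with one of them.
\item For each selected move, recurse on the current system together with the equations~\eqref{eq:move}.
\end{enumerate}

To carry out step 3, associate with the move $(e,I,a)$ the polynomial $\prod_{i\in I}s(e_i)$ if $a=1$, and $\prod_{i\in I}(1-s(e_i))$ if $a=0$. It is nonzero at a $0/1$ solution exactly when that solution agrees with the move. Written in $d$ free coordinates of $P$, these polynomials have degree at most $k$, so they lie in a space of dimension at most $(d+1)^k$. Among the moves of rank at least $d/T$, select a maximal subset whose polynomials are linearly independent. By Lemma~\ref{lem:move}, at any $0/1$ solution some polynomial in their span is nonzero. One of the selected polynomials is then nonzero as well, as required. It follows that the procedure lists all $0/1$ solutions, unless a test causes a restart.

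We next bound the size of the recursion tree. A node has children only after its system has passed its tests, so the bound also applies to abandoned runs. By Lemma~\ref{lem:dim}, a node that has passed has $d=O(L^2)$, and hence $L^{O(1)}$ children. Each recursive call multiplies $d$ by at most $1-1/T$, so the depth is $O(T\log L)$. The number of nodes, and the total number of points tried in step 2, are thus at most
\[
2^{O(T\log^2L)}=2^{O(L^\delta\log^2L)}=M^{o(1)},
\]
because $\delta<1$. Every system consists of~\eqref{eq:edge} and equations of the forms $s(u)=s(v)$, $s(v)=0$ and $s(v)=1$. There are $O(M)$ moves, so the remaining work at each node takes polynomial time.

Finally, in any solution of $F$, the indicator of a colour $j$ is a $0/1$ solution of~\eqref{eq:edge} with $\ell=r_j$. Within the same run, and thus for the same $F$, we compute the lists for $\ell=r_1,\ldots,r_c$. We try all $M^{o(1)}$ ways to pick one vector from each list, and keep those whose supports partition $V$. These are exactly the solutions of $F$.
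\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be the initial number of variables and put $b=\lceil\log n\rceil$. The algorithm repeats the following steps, where $m$ is the current number of distinct clauses.
\begin{enumerate}
\item Let $q$ be the least multiple of $1/b$ in $[1,1.9]$ with $m^q>n^k$. If there is none, stop.
\item Form the hypergraph $F_0$ with an edge $((x_1,1),\ldots,(x_k,k))$ for each clause $(x_1,\ldots,x_k)$.
\item Use Lemma~\ref{lem:list} to find a dense $F\subseteq F_0$ and all its solutions.
\item If two distinct vertices $(x,i)$ and $(y,i)$ of $F$ agree in all these solutions, merge $x$ and $y$. Otherwise stop.
\end{enumerate}
The hypergraph $F_0$ is dense, since its marginal entropies sum to at most $k\log n<q\log m$. Every solution of the current instance induces a solution of $F$, so step 4 merges only twins. Such a merge gives a bijection between the solutions before and after it. Hence any two original variables that end up merged are twins in the original instance. There are at most $n$ rounds, each taking polynomial time.

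Let $q^*$ be the largest multiple of $1/b$ that is at most $p$. As $1\leq p<1.85$, we have $q^*\in[1,1.9]$. If $m^{q^*}>n^k$, then step 1 finds some $q\leq q^*\leq p$, and step 4 makes a merge by Lemma~\ref{lem:twins}. When the algorithm stops we therefore have
\[
m\leq n^{k/q^*}\leq n^{k/p+k/b}\leq2^kn^\alpha.\qedhere
\]
\end{proof}

Observe that the algorithm never uses the value of $\alpha$.

\begin{remark}
Negated variables in $\ell$-in-$k$-SAT cost only a further factor of $2^k$. Split the clauses into $2^k$ groups according to their signs, and run each round on the largest group. The vertices in one part then stand for literals of the same sign, so step 4 still finds twin variables.
\end{remark}

\begin{remark}
The triangles of a graph form an instance of rainbow 3-colouring. We can apply Theorem~\ref{thm:main} to it repeatedly, recomputing the triangles each time, until nothing is merged. Thus, in polynomial time, any 3-colourable graph on $n$ vertices can be brought down to $O(n^{\log_36})=O(n^{1.631})$ triangles by merging vertices that have the same colour in every 3-colouring.
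\end{remark}

\section{Optimality of the exponent}\label{sec:exponent}

We use three known inequalities. The first two have the form
\begin{equation}\label{eq:BL}
\sum_{y\in R}\prod_{i=1}^kg_i(y_i)\leq\prod_{i=1}^k\Bigl(\sum_{a\in[c]}g_i(a)^{p'}\Bigr)^{1/p'}\qquad\text{for all }g_1,\ldots,g_k\colon[c]\to\mathbb{R}_{\geq0}.
\end{equation}
For the pattern $(1,k-1)$, this holds with $p'=\log\bigl(k^k/(k-1)^{k-1}\bigr)/\log k$, by~\cite{KT17} for $k=3$ and by~\cite{Iva17} in general. For the pattern $(1,\ldots,1)$, it holds with $p'=k\log k/\log(k!)$; this is the permanent inequality of Bristiel and Caputo~\cite{BC24}. The third inequality says that, for $\ell\geq2$ and $A\subseteq\{0,1\}^N\subseteq\mathbb{Z}^N$,
\begin{equation}\label{eq:energy}
\bigl|\{(x_1,\ldots,x_{2\ell})\in A^{2\ell}:x_1+\cdots+x_\ell=x_{\ell+1}+\cdots+x_{2\ell}\}\bigr|\leq|A|^{\log\binom{2\ell}\ell}.
\end{equation}
It was proved in~\cite{KT17} for $\ell=2$, in~\cite{DGIM23} for $\ell\leq10$, and in~\cite{Kov23} for all $\ell$.

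\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
By continuity, there is a non-constant $Y$ with rational probabilities whose ratio in~\eqref{eq:alpha} exceeds $\alpha-\varepsilon/2$. Let $N$ be a multiple of the denominators of these probabilities. Consider all matrices with $k$ rows and $k$ blocks of $N$ columns in which the columns of block $j$ have exactly the distribution of $(Y_{1+j},\ldots,Y_{k+j})$, with indices taken modulo $k$. All their columns lie in $R$.

Let the variables be the vectors that occur as rows of these matrices, and let each matrix give the clause formed by its rows. Reading off any fixed coordinate is a solution, so there are no twins. The usual estimates for multinomial coefficients show that there are at most $k\,2^{N\sum_iH(Y_i)}$ variables and $2^{kNH(Y)-O(\log N)}$ clauses. Take the largest admissible $N$ for which the former quantity is at most $n$, and pad with unused variables. Padding creates no twins, as the instance is satisfiable. For large $n$ we get at least $n^{\alpha-\varepsilon}$ clauses.

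Taking $Y$ uniform on $R$ shows that $\alpha$ is at least the stated value in each of the three special cases. For the upper bounds, suppose first that~\eqref{eq:BL} holds. We use the standard duality between such inequalities and entropy~\cite{CC09}. If $Y$ has distribution $\pi$ and marginals $\pi_i$, then Jensen's inequality gives
\[
H(Y)-\frac1{p'}\sum_iH(Y_i)=\Ex\log\frac{\prod_i\pi_i(Y_i)^{1/p'}}{\pi(Y)}\leq\log\sum_{y\in R}\prod_i\pi_i(y_i)^{1/p'}\leq0.
\]
So $\alpha\leq k/p'$, which settles 1-in-$k$-SAT and rainbow colouring.

In a twin-free instance of $\ell$-in-$2\ell$-SAT, each variable can be identified with the $0/1$ vector of its values in all solutions. Let $A$ consist of these vectors and their complements. Complementing the last $\ell$ members of a clause gives a tuple counted in~\eqref{eq:energy}. There are thus at most $(2n)^{\log\binom{2\ell}\ell}$ clauses, and the construction above implies $\alpha\leq\log\binom{2\ell}\ell$.

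Finally, consider any pattern and a set $J$ of three coordinates. Once the other coordinates of $Y$ are fixed, those in $J$ are either constant or follow one of the patterns $(1,2)$ and $(1,1,1)$. Both have exponent below $1.726$. Hence
\[
H(Y)\leq\sum_{i\notin J}H(Y_i)+\frac{1.726}3\sum_{i\in J}H(Y_i).
\]
Averaging over $J$ gives $\alpha\leq k-3+1.726<k-1.27$.
\end{proof}

\section{Concluding remarks}

For the problems considered here, polynomial time achieves the same exponent as unlimited time. The proof depends on the inequality $p<2$, that is, on having substantially more than $n^{k/2}$ clauses. We use it once to get $\delta<1$ in Lemma~\ref{lem:flat}, and once to beat the term $h/2$ in Lemma~\ref{lem:move}. The constants in the running time are very large, and we have not tried to reduce them.

Two questions remain. We do not know whether the supremum in~\eqref{eq:alpha} is attained by the uniform distribution for every pattern. More importantly, we do not know whether the optimal exponent can be reached in polynomial time for every finite constraint language. Constraints that satisfy an equation modulo a prime, but none over $\Q$, would need a replacement for Lemma~\ref{lem:flat}.

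{\small
\begin{thebibliography}{GGMT25}

\bibitem[ABS15]{ABS15}
S.~Arora, B.~Barak, and D.~Steurer.
Subexponential algorithms for unique games and related problems.
\emph{J. ACM}, 62(5), 2015.

\bibitem[BC24]{BC24}
A.~Bristiel and P.~Caputo.
Entropy inequalities for random walks and permutations.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60(1), 2024. arXiv:2109.06009.

\bibitem[Blu94]{Blu94}
A.~Blum.
New approximation algorithms for graph coloring.
\emph{J. ACM}, 41(3), 1994.

\bibitem[BNO\v{Z}25]{BNOZ25}
B.~Bedert, T.-V. Nakajima, K.~Okrasa, and S.~\v{Z}ivn\'y.
Strong sparsification for 1-in-3-SAT via Polynomial Freiman-Ruzsa.
In \emph{Proc. FOCS}, 2025. Full version: arXiv:2507.17878.

\bibitem[CC09]{CC09}
E.~A. Carlen and D.~Cordero-Erausquin.
Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities.
\emph{Geom. Funct. Anal.}, 19, 2009. arXiv:0710.0870.

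\bibitem[CZ25]{CZ25}
A.~Cohen and D.~Zakharov.
Moderate-doubling sets in $\mathbb{F}_2^n$ intersect subspaces.
arXiv:2512.19884, 2025.

\bibitem[DGIM23]{DGIM23}
J.~de~Dios~Pont, R.~Greenfeld, P.~Ivanisvili, and J.~Madrid.
Additive energies on discrete cubes.
\emph{Discrete Anal.}, Paper No.~13, 2023. arXiv:2112.09352.

\bibitem[GGMT25]{GGMT25}
W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao.
On a conjecture of Marton.
\emph{Ann. of Math.}, 201(2), 2025.

\bibitem[HMN\v{Z}24]{HMNZ24}
J.~H{\aa}stad, B.~Martinsson, T.-V. Nakajima, and S.~\v{Z}ivn\'y.
A logarithmic approximation of linearly-ordered colourings.
In \emph{Proc. APPROX/RANDOM}, 2024.

\bibitem[Iva17]{Iva17}
P.~Ivanisvili.
Convolution estimates and the number of disjoint partitions.
\emph{Electron. J. Combin.}, 24(2), 2017. arXiv:1705.08529.

\bibitem[JP19]{JP19}
B.~M.~P. Jansen and A.~Pieterse.
Optimal sparsification for some binary CSPs using low-degree polynomials.
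\emph{ACM Trans. Comput. Theory}, 11(4), 2019. arXiv:1606.03233.

\bibitem[KB79]{KB79}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
\emph{SIAM J. Comput.}, 8(4), 1979.

\bibitem[Kov23]{Kov23}
V.~Kova\v{c}.
On binomial sums, additive energies, and lazy random walks.
\emph{J. Math. Anal. Appl.}, 528, 2023.

\bibitem[KS94]{KS94}
J.~Koml\'os and E.~Szemer\'edi.
Topological cliques in graphs.
\emph{Combin. Probab. Comput.}, 3, 1994.

\bibitem[KT17]{KT17}
D.~Kane and T.~Tao.
A bound on partitioning clusters.
\emph{Electron. J. Combin.}, 24(2), 2017. arXiv:1702.00912.

\bibitem[Man17]{Man17}
F.~Manners.
Finding a low-dimensional piece of a set of integers.
\emph{Int. Math. Res. Not.}, 2017. arXiv:1512.06272.

\end{thebibliography}
}

\end{document}
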